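\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title[Countably compact hyperspaces and countable powers]
{Countable compactness of Vietoris hyperspaces and of countable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\begin{abstract}
A countably compact Vietoris hyperspace forces the finite powers of the
underlying space to be countably compact. In 1975, Ginsburg asked what happens
at the countable power. We construct, in ZFC, a Hausdorff space $X$ such that
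$\exp X$ is countably compact while $X^\omega$ is not even feebly compact.
Assuming $\mathfrak u=\mathfrak c$, or only an infinite family of Rudin--Keisler
incompatible ultrafilters, we obtain a zero-dimensional space with the same
properties. In the opposite direction, we prove that Near Coherence of Filters
holds if and only if every product of two subspaces of $\beta\omega$ with
countably compact hyperspaces is countably compact. Finally, we show that the
implication from $\exp X$ to $X^\omega$ is independent of ZFC within a class of
Tychonoff spaces that contains our zero-dimensional example and all subspaces of
$\beta\omega$.
\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

By a theorem of Vietoris \cite{vietoris}, a space $X$ is compact exactly when its
hyperspace $\exp X$ of nonempty closed sets is compact. For weaker forms of
compactness, the passage to the hyperspace meets the same obstacles as the
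passage to a power, since a sequence of closed sets may encode many sequences of
points at once.

Three such forms appear in this paper. A space is \emph{countably compact} if
each of its sequences accumulates somewhere. It is \emph{feebly compact} if it
has no infinite locally finite family of nonempty open sets. Countable
compactness implies feeble compactness, and for Tychonoff spaces the latter is
equivalent to \emph{pseudocompactness}, the boundedness of all continuous
real-valued functions.

Ginsburg \cite{ginsburg} compared hyperspaces with powers by means of the
ultrafilter limits of Bernstein \cite{bernstein}. For a Tychonoff space $X$, he
obtained the implications
\[
\begin{aligned}
 \text{all powers of $X$ are countably compact}
 &\ \Longrightarrow\ \exp X\text{ is countably compact}\\
 &\ \Longrightarrow\ X^n\text{ is countably compact for all }n<\omega.
\end{aligned}
\]
He then asked how the countable compactness, or the pseudocompactness, of
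$\exp X$ is related to that of $X^\omega$.

One direction is now well understood. Cao, Nogura, and Tomita \cite{cnt} showed
that $X^\omega$ may be countably compact while $\exp X$ is not. Hru\v{s}\'ak,
Hern\'andez-Hern\'andez, and Mart\'{\i}nez-Ruiz \cite{hhm} did the same for
pseudocompactness. Ortiz-Castillo, Rodrigues, and Tomita \cite{ort} found
$X\subseteq\beta\omega$ such that $X^\kappa$ is countably compact for all
$\kappa<\mathfrak h$ and $\exp X$ is not pseudocompact. Recently, Rodrigues,
Szeptycki, and Tomita \cite{rst} arranged in addition that these powers are
$n$-cascade countably compact for every $n$.

The other direction is the following question.
\begin{quote}
If $\exp X$ is countably compact, must $X^\omega$ be countably compact?
\end{quote}
The answer is positive for homogeneous Hausdorff spaces \cite{cnt}. We know of no
earlier counterexample, even under additional axioms.

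Our first result, Theorem~\ref{theorem:hausdorff}, answers the question for
Hausdorff spaces: in ZFC, there is a Hausdorff space $X$ such that
\[
 \exp X\text{ is countably compact}
 \qquad\text{and}\qquad
 X^\omega\text{ is not feebly compact}.
\]
It follows that having a countably compact hyperspace is not preserved by taking
squares; see Corollary~\ref{corollary:square}. In our example, any two infinite
closed sets meet. Hausdorff spaces with this feature were constructed in ZFC by
Juh\'asz, Shelah, Soukup, and Szentmikl\'ossy \cite{jsss}, and we borrow from
them the idea of making two weak P-points converge to a single point.

Such a space cannot be regular, so the Tychonoff case needs another mechanism. In
Theorem~\ref{theorem:tychonoff}, we construct a zero-dimensional $X$ such that
$\exp X$ is countably compact and $X^\omega$ is not pseudocompact. The
construction uses infinitely many ultrafilters no two of which have a common
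Rudin--Keisler predecessor. These exist if $\mathfrak u=\mathfrak c$, and hence
under the Continuum Hypothesis or Martin's Axiom.

An additional axiom is unavoidable for examples of this kind. Call a space
\emph{dichotomic} if each sequence has a subsequence that either converges or is
injective with disjoint subsets of its range having disjoint closures. Our
Tychonoff example is dichotomic, as are all subspaces of $\beta\omega$. In
Theorem~\ref{theorem:ncf}, we prove that Blass's principle of Near Coherence of
Filters (NCF) is equivalent to the countable compactness of every countable
product of dichotomic spaces with countably compact hyperspaces. Therefore, the
question above is independent of ZFC for dichotomic Tychonoff spaces; see
Corollary~\ref{corollary:independence}. We do not decide whether ZFC proves the
existence of a Tychonoff counterexample outside this class.

The sections are arranged as follows. Section~\ref{section:preliminaries}
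describes ultrafilter limits in hyperspaces and countable powers.
Section~\ref{section:hausdorff} contains the ZFC construction, and
Section~\ref{section:tychonoff} the zero-dimensional one.
Section~\ref{section:ncf} deals with near coherence.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Basic notation}
All spaces are Hausdorff, except possibly hyperspaces. The points of
$\beta\omega$ are the ultrafilters on $\omega$, and
$\omega^*=\beta\omega\setminus\omega$. An ultrafilter on a set is identified with
the ultrafilter it generates on any larger set. If $q$ is an ultrafilter and $g$
is a function with $\dom g\in q$, then $g(q)=\{B:g^{-1}[B]\in q\}$. For
$g:\omega\to\omega$, the map $q\mapsto g(q)$ is the continuous extension of $g$
to $\beta\omega$.

Let $p\in\omega^*$ and $A\in p$. A point $x$ is a \emph{$p$-limit} of
$(x_n:n\in A)$ if $\{n\in A:x_n\in U\}\in p$ whenever $U$ is a neighborhood of
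$x$. The accumulation points of a sequence are exactly its $p$-limits, as $p$
ranges over $\omega^*$. A space is \emph{$p$-compact} if all its sequences have
$p$-limits. When looking for an accumulation point, we freely pass to a
subsequence and reindex it by $\omega$.

\subsection{Limits in hyperspaces}
The hyperspace $\exp X$ consists of the nonempty closed subsets of $X$. Its
topology has as a subbase the sets
\[
 U^+=\{F:F\subseteq U\}\quad\text{and}\quad U^-=\{F:F\cap U\neq\emptyset\},
 \qquad U\subseteq X\text{ open}.
\]

\begin{definition}
Let $\vec F=(F_n:n\in\omega)$ be a sequence in $\exp X$ and let $p\in\omega^*$.
We write $L_p(\vec F)$ for the set of all $x\in X$ such that
\[
 \{n:F_n\cap U\neq\emptyset\}\in p\quad\text{for every open }U\ni x.
\]
A \emph{$p$-selector} of $\vec F$ is a sequence $(x_n:n\in A)$ with $A\in p$ and
$x_n\in F_n$ for all $n\in A$. It is \emph{caught} if
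$\cl\{x_n:n\in A\}$ meets $L_p(\vec F)$.
\end{definition}

The set $L_p(\vec F)$ is closed. A $p$-selector that has a $p$-limit is caught,
because the limit lies in $L_p(\vec F)$. For sequences of subsets of $\omega$ in a
subspace of $\beta\omega$, convergence in the hyperspace requires all selectors
to have limits \cite[Lemma~2.1]{ort}. In general, less is required.

\begin{lemma}\label{lemma:caught}
A sequence $\vec F$ has a $p$-limit in $\exp X$ if and only if every $p$-selector
of $\vec F$ is caught.
\end{lemma}
\begin{proof}
Put $L=L_p(\vec F)$. Suppose that $F$ is a $p$-limit of $\vec F$. Considering the
neighborhoods $U^-$ of $F$, we see that $F\subseteq L$. Let $D$ be the closure of
the range of a $p$-selector $(x_n:n\in A)$. No $F_n$ with $n\in A$ belongs to
$(X\setminus D)^+$, so neither does $F$. Thus, $D$ meets $L$.

Conversely, suppose that every $p$-selector is caught. Then $L\neq\emptyset$, so
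$L\in\exp X$. If $L\in U^-$, then $\{n:F_n\in U^-\}\in p$ by the definition of
$L$. If $L\in U^+$ and $A=\{n:F_n\not\subseteq U\}$ belonged to $p$, then any
choice of $x_n\in F_n\setminus U$, for $n\in A$, would give a $p$-selector that
is not caught. Hence, $L$ is a $p$-limit of $\vec F$.
\end{proof}

\subsection{Countable powers}
Both examples are verified with the following test.

\begin{lemma}\label{lemma:array}
Let $a^k_n$, for $k,n\in\omega$, be isolated points of $X$ such that
$n\mapsto a^0_n$ is injective. Suppose that there is no $p\in\omega^*$ for which
every sequence $a^k=(a^k_n:n\in\omega)$ has a $p$-limit. Then $X^\omega$ is not
feebly compact.
\end{lemma}
\begin{proof}
The sets $O_n=\{z\in X^\omega:z_k=a^k_n\text{ for all }k\leq n\}$ are nonempty,
open, and pairwise disjoint. Suppose that every neighborhood $W$ of some
$z\in X^\omega$ meets infinitely many of them. Then some $p\in\omega^*$ contains
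all the sets $\{n:O_n\cap W\neq\emptyset\}$, and $z_k$ is a $p$-limit of $a^k$
for every $k$. This contradicts the hypothesis.
\end{proof}

The answer to Ginsburg's question is positive whenever there is room to move
countably many sequences apart. This is the idea behind the result of \cite{cnt}
on homogeneous spaces, and it also gives the next proposition.

\begin{proposition}\label{proposition:square}
If $\exp(X\times X)$ is countably compact, then so is $X^\omega$.
\end{proposition}
\begin{proof}
We may assume that $X$ is infinite. Fix pairwise disjoint nonempty open sets
$U_k$ and points $b_k\in U_k$. Given sequences $a^k$ in $X$, for $k\in\omega$, put
$F_n=\{(a^k_n,b_k):k\leq n\}$, and choose $p$ such that $\vec F$ has a $p$-limit.

Fix $k$. The $p$-selector $((a^k_n,b_k):n\geq k)$ is caught, so $L_p(\vec F)$
contains a point of the form $(x,b_k)$. If $V\ni x$ is open, then $V\times U_k$
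meets $F_n$ only when $a^k_n\in V$. Therefore, $x$ is a $p$-limit of $a^k$.
\end{proof}

\section{A Hausdorff example in ZFC}\label{section:hausdorff}

In this section, we generate a topology by declaring that certain ultrafilters
converge to prescribed points. The first two subsections show that such a
topology creates no unintended coincidences between limits. The third contains
the construction.

\subsection{Weak P-points}
A point $q\in\omega^*$ is a \emph{weak P-point} if it is not in the closure of
any countable subset of $\omega^*\setminus\{q\}$.

\begin{theorem*}[Kunen \cite{kunen}]
There are $2^{\mathfrak c}$ weak P-points in $\omega^*$.
\end{theorem*}

An ultrafilter $s$ has \emph{type} $q\in\omega^*$ if $s=g(q)$ for some injective
function $g$ with $\dom g\in q$. Injective images preserve types. Two points of
$\omega^*$ are \emph{isomorphic} if one has the other as a type. This is an
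equivalence relation whose classes have size at most $\mathfrak c$, and any two
types of an ultrafilter are isomorphic.

By Kunen's theorem, we may fix a set $Q$ of $\mathfrak c$ pairwise nonisomorphic
weak P-points. A \emph{$Q$-ultrafilter} is an ultrafilter that has a type in $Q$.
That type is unique. Every $Q$-ultrafilter is free and has a countable member.

\begin{lemma}\label{lemma:disjoint}
If $\mathcal S$ is a countable set of $Q$-ultrafilters on a set $X$, then there
are pairwise disjoint sets $B_s\in s$, for $s\in\mathcal S$.
\end{lemma}
\begin{proof}
Enumerate $\mathcal S$ without repetitions as $s_0,s_1,\dots$, and let $D$ be a
countable set belonging to every $s_i$. An injection from an infinite
$A\subseteq\omega$ into $D$ induces a homeomorphism of $A^*$ onto a clopen subset
of $D^*=\beta D\setminus D$. Hence, each $s_i$ is a weak P-point of $D^*$, and
there is $A_i\in s_i$ that belongs to no other $s_j$. Put
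$B_{s_i}=A_i\setminus\bigcup_{j<i}A_j$.
\end{proof}

\subsection{Topologies generated by ultrafilters}

\begin{definition}
An \emph{attachment} on a set $X$ is a function $\mathcal A$ that assigns to each
$x\in X$ a finite set $\mathcal A(x)$ of $Q$-ultrafilters on $X$, in such a way
that $\mathcal A(x)\cap\mathcal A(y)=\emptyset$ whenever $x\neq y$. In the
\emph{topology of $\mathcal A$}, a set $U\subseteq X$ is open if and only if
$U\in s$ for all $x\in U$ and all $s\in\mathcal A(x)$.
\end{definition}

In this topology, the members of $\mathcal A(x)$ converge to $x$, and $x$ is
isolated if $\mathcal A(x)=\emptyset$. Below, a partial injection of $X$ is
regarded as a subset of $X\times X$.

\begin{definition}
A partial injection $M$ of $X$ is \emph{saturated} if $(x,y)\in M$ whenever there
is $s\in\mathcal A(x)$ such that $\dom M\in s$ and $M(s)\in\mathcal A(y)$.
\end{definition}

\begin{lemma}\label{lemma:closed}
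Let $X$ carry the topology of an attachment $\mathcal A$. Then every saturated
partial injection is closed in $X\times X$. In particular, $X$ is Hausdorff.
\end{lemma}
\begin{proof}
Let $M$ be saturated and let $(x,y)\notin M$. Closing off in $\omega$ steps, we
find a countable set $D\ni x,y$ that belongs to every member of the countable set
$\mathcal S=\bigcup_{z\in D}\mathcal A(z)$. Apply Lemma~\ref{lemma:disjoint} to
\[
 \mathcal S\cup\{M(s):s\in\mathcal S,\ \dom M\in s\}
\]
to obtain pairwise disjoint sets $B_t\in t$. For $s,t\in\mathcal S$, define
\[
 E_s=
 \begin{cases}
  D\cap M^{-1}[B_{M(s)}\setminus\{y\}], & \text{if }\dom M\in s,\\
  D\setminus\dom M, & \text{otherwise},
 \end{cases}
 \qquad
 E'_t=(D\cap B_t)\setminus M[\{x\}].
\]
Then $E_s\in s$ and $E'_t\in t$. Let $U_0=\{x\}$, $V_0=\{y\}$, and
\[
 U_{n+1}=\bigcup\{E_s:z\in U_n,\ s\in\mathcal A(z)\},
 \qquad
 V_{n+1}=\bigcup\{E'_t:w\in V_n,\ t\in\mathcal A(w)\}.
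\]
The sets $U=\bigcup_nU_n$ and $V=\bigcup_nV_n$ are open neighborhoods of $x$ and
$y$.

Suppose that $M$ meets $U\times V$. Choose $(z,w)\in M\cap(U_n\times V_m)$ with
$n+m$ minimal. Since $(x,y)\notin M$, no $E_s$ contains a preimage of $y$, and no
$E'_t$ contains an image of $x$, both $n$ and $m$ are positive. Thus,
$z\in E_s$ and $w\in E'_t$, where $s\in\mathcal A(z')$ and $t\in\mathcal A(w')$
for some $z'\in U_{n-1}$ and $w'\in V_{m-1}$. As $z\in E_s\cap\dom M$, we have
$\dom M\in s$ and $w\in B_{M(s)}\cap B_t$. Hence, $M(s)=t$. By saturation,
$(z',w')\in M$, contradicting minimality.

Finally, the identity is saturated because the sets $\mathcal A(x)$ are pairwise
disjoint. So the diagonal is closed.
\end{proof}

\subsection{The construction}
An \emph{array} in a set $S$ is a family $(g_i:i\in I)$, where $I$ is a nonempty
initial segment of $\omega$, of injective functions from cofinite subsets of
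$\omega$ into $S$ with pairwise disjoint ranges.

\begin{theorem}\label{theorem:hausdorff}
There exists a Hausdorff space $X$ of cardinality $\mathfrak c$ such that
$\exp X$ is countably compact and $X^\omega$ is not feebly compact.
\end{theorem}
\begin{proof}
Partition $Q$ into sets $Q_\xi$, for $\xi<\omega_1$, each of size $\mathfrak c$.
We recursively construct a continuous increasing chain $(X_\xi:\xi<\omega_1)$ of
sets of size at most $\mathfrak c$, an attachment $\mathcal A$, and pairwise
disjoint sets $C_k$, for $k\in\omega$. Whether a point belongs to $C_k$ is decided
when the point is added.

Let $X_0=\omega\times\omega$, and write $a^k_n=(k,n)$. Set
$\mathcal A(a^k_n)=\emptyset$ and put $a^k_n$ in $C_k$.

Suppose that $X_\xi$ is defined. There are $\mathfrak c$ pairs of injective
sequences in $X_\xi$ and $\mathfrak c$ arrays in $X_\xi$. Assign two members of
$Q_\xi$ to each pair and one to each array, using no member twice. We obtain
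$X_{\xi+1}$ by adding the following new points.
\begin{enumerate}[label=(\alph*)]
 \item For each pair $(g,g')$, with assigned ultrafilters $q$ and $q'$, add one
 point $x$ and set $\mathcal A(x)=\{g(q),g'(q')\}$. This point belongs to no
 $C_k$.
 \item For each array $(g_i:i\in I)$, with assigned ultrafilter $q$, first choose
 $J\subseteq I$. If $I$ is finite, let $J=I$. If $I$ is infinite, let $J$ be an
 infinite set among
 \[
  \{i\in I:C_0\cap X_\xi\notin g_i(q)\}
  \quad\text{and}\quad
  \{i\in I:C_1\cap X_\xi\notin g_i(q)\}.
 \]
 These two sets cover $I$, since $C_0$ and $C_1$ are disjoint. Add distinct
 points $x_i$, for $i\in J$, and set $\mathcal A(x_i)=\{g_i(q)\}$. Put $x_i$ in
 $C_k$ if and only if $C_k\cap X_\xi\in g_i(q)$. We call $\{x_i:i\in J\}$ a
 \emph{block}.
\end{enumerate}
The sets $C_k$ remain pairwise disjoint. Ultrafilters attached to different
points of one block are distinct, because the ranges of the $g_i$ are disjoint.
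In all other cases, ultrafilters attached to different points have different
types. So $\mathcal A$ is an attachment on $X=\bigcup_{\xi<\omega_1}X_\xi$.

Give $X$ the topology of $\mathcal A$. Then $|X|=\mathfrak c$, and $X$ is
Hausdorff by Lemma~\ref{lemma:closed}. Every countable subset of $X$ is contained
in some $X_\xi$, so the construction yields the following.
\begin{enumerate}[label=(\roman*)]
 \item\label{item:meet} The closures of any two infinite subsets of $X$ meet.
 \item\label{item:arrays} For every array $(g_i:i\in I)$ in $X$, there are
 $q\in\omega^*$ and $J\subseteq I$ with $|J|=|I|$ such that the sequences $g_i$,
 for $i\in J$, have pairwise distinct $q$-limits.
 \item\label{item:types} If $s\in\mathcal A(x)$ and $t\in\mathcal A(y)$ are
 distinct and have the same type, then $x$ and $y$ lie in the same block.
 \item\label{item:blocks} No block meets every $C_k$.
\end{enumerate}
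For \ref{item:blocks}, note that a finite block meets only finitely many $C_k$,
while an infinite block misses $C_0$ or $C_1$.

\begin{claim}
$\exp X$ is countably compact.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\vec F$ be a sequence in $\exp X$. By Lemma~\ref{lemma:caught}, it suffices
to find a subsequence and an ultrafilter for which all selectors are caught.

\textbf{Case 1: for some $m<\omega$, infinitely many $F_n$ have size $m$.}
Passing to a subsequence, write $F_n=\{g_0(n),\dots,g_{m-1}(n)\}$, where each
$g_i$ is constant or injective. Thinning once more, we may assume that the
injective $g_i$ have pairwise disjoint ranges. By \ref{item:arrays}, there is
$q\in\omega^*$ for which every $g_i$ has a $q$-limit. Each $q$-selector agrees
with some $g_i$ on a member of $q$, so it has a $q$-limit and is caught.

\textbf{Case 2: otherwise.}
Passing to a subsequence, we can recursively choose pairwise disjoint sets
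$\{g_i(n):i\leq n\}\subseteq F_n$ of size $n+1$. Then $(g_i:i\in\omega)$ is an
array. Let $q$ and $J$ be given by \ref{item:arrays}. The $q$-limits of the
$g_i$, for $i\in J$, belong to $L_q(\vec F)$, so this closed set is infinite. By
\ref{item:meet}, every $q$-selector with infinite range is caught. A $q$-selector
with finite range is constant on a member of $q$, so it is caught as well.
\end{proof}

\begin{claim}
For every $l\geq1$, there is a closed set $M_l\subseteq X\times X$ such that
$M_l\subseteq C_0\times C_l$, every pair $(a^0_n,a^l_n)$ belongs to $M_l$, and
every other pair in $M_l$ consists of two points of one block.
\end{claim}
\begin{proof}[Proof of the claim]
We define a continuous increasing chain of sets
$M^\xi\subseteq X_\xi\times X_\xi$. Let $M^0=\{(a^0_n,a^l_n):n\in\omega\}$. To
obtain $M^{\xi+1}$, add to $M^\xi$ all pairs $(x,y)$ such that $x$ and $y$ lie in
the same block of $X_{\xi+1}\setminus X_\xi$ and
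\[
 \mathcal A(x)=\{s\},\qquad \dom M^\xi\in s,\qquad \mathcal A(y)=\{M^\xi(s)\}.
\]
By induction, each $M^\xi$ is a partial injection contained in $C_0\times C_l$.
Indeed, the new pairs involve only new points, and either coordinate of a new
pair determines the other because $M^\xi$ is injective and $\mathcal A$ is an
attachment. Moreover, $C_0\cap X_\xi\in s$ and $C_l\cap X_\xi\in M^\xi(s)$, so
$x\in C_0$ and $y\in C_l$.

Let $M_l=\bigcup_{\xi<\omega_1}M^\xi$, and note that its restriction to $X_\xi$ is
$M^\xi$. By Lemma~\ref{lemma:closed}, it remains to check that $M_l$ is
saturated. Suppose that $s\in\mathcal A(x)$, $\dom M_l\in s$, and
$t=M_l(s)\in\mathcal A(y)$. Then $s$ and $t$ have the same type. They are
distinct, since $C_0\in s$ and $C_l\in t$. By \ref{item:types}, $x$ and $y$ lie in
one block, say in $X_{\xi+1}\setminus X_\xi$. As $X_\xi\in s$, we have
$\dom M^\xi\in s$ and $M^\xi(s)=t$. Therefore, $(x,y)\in M^{\xi+1}$.
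\end{proof}

We finish by applying Lemma~\ref{lemma:array} to the isolated points $a^k_n$.
Suppose that, for some $p\in\omega^*$, each sequence $a^k$ has a $p$-limit $z_k$.
For $l\geq1$, the pair $(z_0,z_l)$ is a $p$-limit of a sequence in the closed set
$M_l$, so it belongs to $M_l$. The point $z_0$ is not isolated, because $a^0$ is
injective. Thus, $z_0\in C_0$ lies in a block, and this block contains
$z_l\in C_l$ for every $l\geq1$. This contradicts \ref{item:blocks}.
\end{proof}

Together with Proposition~\ref{proposition:square}, the theorem gives the
following.

\begin{corollary}\label{corollary:square}
There exists a Hausdorff space $X$ such that $\exp X$ is countably compact and
$\exp(X\times X)$ is not.
\end{corollary}

\section{A zero-dimensional example}\label{section:tychonoff}

The example of this section is assembled from countably many subspaces of
$\beta\omega$ whose product is not countably compact, although it becomes so when
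any one factor is omitted. The use of ultrafilter types to produce such product
phenomena goes back to Frol\'{\i}k \cite{frolik}. For $p$-compact hulls and their
relation to the Rudin--Keisler order, see \cite{garcia}. The new point is a way
of joining the factors so that no sequence of closed sets needs limits in all of
them.

\subsection{Incompatible ultrafilters}
For $s,p\in\omega^*$, we write $s\leq_{\mathrm{RK}}p$ if $s=f(p)$ for some
$f:\omega\to\omega$. Two points of $\omega^*$ are \emph{incompatible} if they have
no common $\leq_{\mathrm{RK}}$-predecessor in $\omega^*$. For instance,
nonisomorphic selective ultrafilters are incompatible. The cardinal $\mathfrak u$
is the least size of a base for a point of $\omega^*$. We include a proof of the
following standard fact.

\begin{lemma}\label{lemma:incompatible}
If $\mathfrak u=\mathfrak c$, then there are infinitely many pairwise
incompatible ultrafilters.
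\end{lemma}
\begin{proof}
Start with $\mathcal F_i$ equal to the cofinite filter for each $i\in\omega$. In
$\mathfrak c$ steps, consider all quadruples $(i,j,f,g)$ with $i\neq j$ and
$f,g\in\omega^\omega$, adding at most one generator to each filter at each step.
Throughout, every $\mathcal F_i$ has a base of size less than $\mathfrak c$. A
set is $\mathcal F_i$-positive if it meets every member of $\mathcal F_i$.

If some fiber of $f$ is $\mathcal F_i$-positive, add it to $\mathcal F_i$.
Otherwise, $f(\mathcal F_i)$ is a free filter with a base of size less than
$\mathfrak u$, so it is not an ultrafilter. Hence, there is $B\subseteq\omega$
such that $f^{-1}[B]$ and $f^{-1}[\omega\setminus B]$ are both
$\mathcal F_i$-positive. Replacing $B$ by its complement if necessary, assume that
$g^{-1}[B]$ is $\mathcal F_j$-positive. Add $g^{-1}[B]$ to $\mathcal F_j$ and
$f^{-1}[\omega\setminus B]$ to $\mathcal F_i$.

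At the end, extend each $\mathcal F_i$ to an ultrafilter $p_i$. For every
quadruple, either $f(p_i)$ is principal or $f(p_i)\neq g(p_j)$.
\end{proof}

For $P\subseteq\omega^*$, let $\beta_P\omega$ be the smallest subspace of
$\beta\omega$ that contains $\omega$ and is $p$-compact for every $p\in P$. It
exists because these conditions are preserved by intersections.

\begin{lemma}\label{lemma:hull}
Let $P\subseteq\omega^*$ and $r\in\beta_P\omega\setminus\omega$.
\begin{enumerate}[label=(\alph*)]
 \item If $s\leq_{\mathrm{RK}}r$, then $s\in\beta_P\omega$.
 \item There are $p\in P$ and $s\in\omega^*$ such that
 $s\leq_{\mathrm{RK}}r$ and $s\leq_{\mathrm{RK}}p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix $f:\omega\to\omega$. By continuity, the set
$\{t\in\beta\omega:f(t)\in\beta_P\omega\}$ is $p$-compact for every $p\in P$. It
contains $\omega$, so it contains $r$.

For (b), the minimality of $\beta_P\omega$ gives $p\in P$ and a sequence $(r_n)$ in
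$\beta_P\omega\setminus\{r\}$ whose $p$-limit is $r$. Choose
$A_n\in r_n\setminus r$. Since $r$ is free, we may assume that $n\in A_n$. Define
$g(m)=\min\{n:m\in A_n\}$. The function $g$ is bounded on $A_n$, so $g(r_n)$ is a
point $f(n)$ of $\omega$. By continuity, $g(r)$ is the $p$-limit of
$(f(n):n\in\omega)$, that is, $g(r)=f(p)$. This ultrafilter is free, because
$g^{-1}[\{n\}]\subseteq A_n\notin r$ for every $n$.
\end{proof}

\begin{proposition}\label{proposition:factors}
Let $(p_j:j\leq\omega)$ be pairwise incompatible. For $j\leq\omega$, let
$Y_j=\beta_{P_j}\omega$, where $P_j=\{p_i:i\leq\omega,\ i\neq j\}$. Then
$\bigcap_{j\leq\omega}Y_j=\omega$.
\end{proposition}
\begin{proof}
Suppose that $r\in\omega^*$ belongs to every $Y_j$. By
Lemma~\ref{lemma:hull}(b), some $s\in\omega^*$ lies below $r$ and below some
$p_i$. Since $r\in Y_i$, part (a) gives $s\in Y_i$. Applying (b) to $s$ and $Y_i$,
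we obtain $s'\in\omega^*$ below $s$ and below some $p_{i'}$ with $i'\neq i$. Then
$s'$ is a common predecessor of $p_i$ and $p_{i'}$, a contradiction.
\end{proof}

\subsection{The construction}

\begin{definition}
An injective sequence is a \emph{$\beta$-sequence} if any two disjoint subsets of
its range have disjoint closures. A space is \emph{dichotomic} if each of its
sequences has a subsequence that converges or is a $\beta$-sequence.
\end{definition}

Every injective sequence in $\beta\omega$ has a subsequence with discrete range,
and such a subsequence is a $\beta$-sequence. Thus, all subspaces of
$\beta\omega$ are dichotomic.

\begin{theorem}\label{theorem:tychonoff}
Assume that there are infinitely many pairwise incompatible ultrafilters. Then
there exists a zero-dimensional dichotomic space $X$ such that $\exp X$ is
countably compact and $X^\omega$ is not pseudocompact.
\end{theorem}
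\begin{proof}
Let $p_j$ and $Y_j$, for $j\leq\omega$, be as in
Proposition~\ref{proposition:factors}. We replace each isolated point $k$ of
$Y_\omega$ by a copy of $Y_k$. Formally, let
$T=(\omega\times\beta\omega)\cup\{\infty\}$ be the one-point compactification of
$\omega\times\beta\omega$, and put
\[
 X_k=\{(k,(k,y)):y\in Y_k\},\qquad
 R=\{(r,\infty):r\in Y_\omega\setminus\omega\},\qquad
 X=R\cup\bigcup_{k<\omega}X_k.
\]
As a subspace of $\beta\omega\times T$, the space $X$ is zero-dimensional. Let
$\pi:X\to Y_\omega$ be the first projection. Each $X_k=\pi^{-1}[\{k\}]$ is clopen
and homeomorphic to $Y_k$. At a point $(r,\infty)\in R$, the sets
$\pi^{-1}[\cl B]$, for $B\in r$, form a local base. Consequently, for every
$p\in\omega^*$,
\begin{equation}\label{equation:lift}
 \text{if $r\in Y_\omega\setminus\omega$ is the $p$-limit of $(\pi(x_n))$, then
 $(r,\infty)$ is the $p$-limit of $(x_n)$.}
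\end{equation}

\begin{claim}
For every $j<\omega$, the space $X\setminus X_j$ is $p_j$-compact.
\end{claim}
\begin{proof}[Proof of the claim]
Let $(x_n)$ be a sequence in $X\setminus X_j$. Since $Y_\omega$ is $p_j$-compact,
$(\pi(x_n))$ has a $p_j$-limit $r\in Y_\omega$. If $r\notin\omega$, apply
\eqref{equation:lift}. If $r=k\in\omega$, then $\{n:x_n\in X_k\}\in p_j$. Hence,
$k\neq j$, and $X_k$ is $p_j$-compact.
\end{proof}

We show that $\exp X$ is countably compact. Let $\vec F$ be a sequence in
$\exp X$. As before, we use Lemma~\ref{lemma:caught}.

\textbf{Case 1: some $X_j$ is disjoint from infinitely many $F_n$.}
Pass to the subsequence formed by these terms. By the claim, every
$p_j$-selector has a $p_j$-limit, so it is caught.

\textbf{Case 2: each $X_k$ meets all but finitely many $F_n$.}
Let $p=p_\omega$. Every neighborhood of a point of $R$ contains some $X_k$, so
$R\subseteq L_p(\vec F)$. Consider a $p$-selector $(x_n:n\in A)$. If one of its
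terms lies in $R$, it is caught. If its range is covered by finitely many $X_k$,
then it has a $p$-limit, since every $X_k$ is $p_\omega$-compact. In the remaining
case, it has a subsequence $(y_m:m\in\omega)$ such that $(\pi(y_m))$ is an
injective sequence in $\omega$. The $p_0$-limit of $(\pi(y_m))$ lies in
$Y_\omega\setminus\omega$. By \eqref{equation:lift}, the closure of
$\{y_m:m\in\omega\}$ meets $R$, so the selector is caught.

Next, we apply Lemma~\ref{lemma:array} to the isolated points
\[
 a^0_n=(n,(n,0))\in X_n
 \qquad\text{and}\qquad
 a^{k+1}_n=(k,(k,n))\in X_k.
\]
Let $p\in\omega^*$. If $a^0$ has a $p$-limit $x$, then $p=\pi(x)\in Y_\omega$. If
$a^{k+1}$ has a $p$-limit, then this limit lies in $X_k$, and so $p\in Y_k$. By
Proposition~\ref{proposition:factors}, these conditions cannot all hold.
Therefore, $X^\omega$ is not pseudocompact.

Finally, any sequence in $X$ has a subsequence that is constant, or is contained
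in one $X_k$, or has injective image under $\pi$. In the second case, we use that
$X_k$ is a closed dichotomic subspace. In the third, a further subsequence is
mapped by $\pi$ onto a $\beta$-sequence, and hence is itself a $\beta$-sequence.
Thus, $X$ is dichotomic.
\end{proof}

\section{Near coherence and products}\label{section:ncf}

Two ultrafilters $p,q\in\omega^*$ are \emph{nearly coherent} if $f(p)=g(q)$ for
some finite-to-one functions $f,g:\omega\to\omega$. NCF is the statement that any
two points of $\omega^*$ are nearly coherent. Blass and Shelah \cite{bs} proved
that NCF is consistent with ZFC.

Let $\mathbb I$ be the set of nonempty finite intervals of $\omega$. If
$\Pi\subseteq\mathbb I$ is a partition of $\omega$, let $h_\Pi:\omega\to\Pi$ send
each number to the interval that contains it. We use the following result, which
is also recalled in \cite[Section~2]{bm}.

\begin{theorem*}[Blass \cite{blass}]
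Near coherence is an equivalence relation on $\omega^*$. Two ultrafilters $p$ and
$q$ are nearly coherent if and only if $h_\Pi(p)=h_\Pi(q)$ for some partition
$\Pi\subseteq\mathbb I$ of $\omega$.
\end{theorem*}

Its familiar extension to countably many ultrafilters is a diagonal argument.

\begin{lemma}\label{lemma:countablyCoherent}
If $(p_k:k\in\omega)$ are pairwise nearly coherent, then there is a partition
$\Pi\subseteq\mathbb I$ of $\omega$ such that $h_\Pi(p_k)=h_\Pi(p_0)$ for all $k$.
\end{lemma}
\begin{proof}
We construct successively coarser partitions $\Pi_k$ such that
$h_{\Pi_k}(p_k)=h_{\Pi_k}(p_0)$. Let $\Pi_0$ consist of the singletons. Given
$\Pi_k$, identify it with $\omega$ in the natural order. The ultrafilters
$h_{\Pi_k}(p_0)$ and $h_{\Pi_k}(p_{k+1})$ are nearly coherent, so Blass's theorem
tells us how to merge consecutive members of $\Pi_k$ to obtain $\Pi_{k+1}$.

Choose $0=c_0<c_1<\cdots$ such that $c_k$ is a left endpoint of a member of
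$\Pi_k$, and let $\Pi=\{[c_k,c_{k+1}):k\in\omega\}$. For each $k$, the function
$h_\Pi$ factors through $h_{\Pi_k}$ outside a finite set. Hence,
$h_\Pi(p_k)=h_\Pi(p_0)$.
\end{proof}

The next two propositions show that, among subspaces of $\beta\omega$ containing
$\omega$, a near coherence class supplies exactly the kind of limits that a
countably compact hyperspace demands.

\begin{proposition}\label{proposition:class}
Let $p\in\omega^*$, let $[p]$ be its near coherence class, and let
$X_p=\omega\cup[p]\subseteq\beta\omega$. Then $\exp X_p$ is countably compact.
\end{proposition}
\begin{proof}
Let $\vec F$ be a sequence in $\exp X_p$. Passing to a subsequence, assume that
each $m\in\omega$ belongs either to finitely many $F_n$ or to all but finitely
many. Let $(x_n:n\in A)$ be a $p$-selector. Shrinking $A$ within $p$, we may assume
that its terms all lie in $[p]$ or all lie in $\omega$.

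In the first case, Lemma~\ref{lemma:countablyCoherent} gives $\Pi$ such that
$h_\Pi(x_n)=h_\Pi(p)$ for all $n\in A$. If $r$ is the $p$-limit of the selector in
$\beta\omega$, then $h_\Pi(r)=h_\Pi(p)$ by continuity. So $r\in[p]$, and the
selector is caught.

In the second case, a value taken infinitely often belongs to all but finitely
many $F_n$, and hence to $L_p(\vec F)$. If there is no such value, the selector
extends to a finite-to-one function $f:\omega\to\omega$, and its $p$-limit is
$f(p)\in[p]$. Either way it is caught, and Lemma~\ref{lemma:caught} applies.
\end{proof}

\begin{proposition}\label{proposition:forced}
Suppose that $\exp X$ is countably compact, $M\subseteq\mathbb I$ is cofinite, and
$(a_s:s\in M)$ is a $\beta$-sequence in $X$. Then there is $p\in\omega^*$ such
that, for every partition $\Pi\subseteq\mathbb I$ of $\omega$, this sequence has a
limit in $X$ along $h_\Pi(p)$.
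\end{proposition}
\begin{proof}
For $B\subseteq M$, write $a[B]=\{a_s:s\in B\}$. Each $n\in\omega$ belongs to
infinitely many intervals, so the set
\[
 F_n=\cl\{a_s:s\in M,\ n\in s\}
\]
is nonempty. Choose $p\in\omega^*$ such that $\vec F$ has a $p$-limit in $\exp X$.

Fix $\Pi$ and put $h=h_\Pi$. The points $a_{h(n)}$, defined for all but finitely
many $n$, form a $p$-selector of $\vec F$. By Lemma~\ref{lemma:caught}, there is
\[
 z\in L_p(\vec F)\cap\cl a[\Pi\cap M].
\]
Let $U$ be an open neighborhood of $z$, and let $B=\{s\in\Pi\cap M:a_s\in U\}$.
Then $z\in\cl a[B]$. Since we are dealing with a $\beta$-sequence,
$W=X\setminus\cl a[M\setminus B]$ is an open neighborhood of $z$.

If $W$ meets $F_n$, then it contains $a_s$ for some $s\in M$ with $n\in s$.
Necessarily $s\in B\subseteq\Pi$, so $h(n)=s\in B$. As $z\in L_p(\vec F)$, it
follows that $h^{-1}[B]\in p$, that is, $B\in h(p)$. Therefore, $z$ is the limit of
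the sequence along $h(p)$.
\end{proof}

\begin{theorem}\label{theorem:ncf}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
 \item NCF.
 \item If $X_k$ is dichotomic and $\exp X_k$ is countably compact for every
 $k\in\omega$, then $\prod_{k\in\omega}X_k$ is countably compact.
 \item If $X,Y\subseteq\beta\omega$ have countably compact hyperspaces, then
 $X\times Y$ is countably compact.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), and consider a sequence in $\prod_kX_k$ with coordinate sequences
$a^k$. By diagonalization, we may pass to a subsequence such that each $a^k$,
after deleting finitely many terms, converges or is a $\beta$-sequence. Reindex
this subsequence by the countably infinite set $\mathbb I$.

For each $k$ of the second kind, let $p_k$ be given by
Proposition~\ref{proposition:forced}. For the other $k$, choose $p_k\in\omega^*$
arbitrarily. By NCF and Lemma~\ref{lemma:countablyCoherent}, there is $\Pi$ such
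that all $h_\Pi(p_k)$ equal a single free ultrafilter $q$ on $\mathbb I$. Every
$a^k$ has a limit along $q$, so the given sequence has an accumulation point. This
proves (b).

Statement (c) is a special case of (b), since subspaces of $\beta\omega$ are
dichotomic and the remaining factors may be taken to be singletons.

Finally, assume (c) and let $p,q\in\omega^*$. By
Proposition~\ref{proposition:class}, the sequence $((n,n):n\in\omega)$ has an
$r$-limit in $X_p\times X_q$ for some $r\in\omega^*$. This limit is $(r,r)$.
Hence, $r\in[p]\cap[q]$, and $p$ and $q$ are nearly coherent.
\end{proof}

\begin{corollary}\label{corollary:independence}
The following statement is independent of ZFC: for every dichotomic Tychonoff
space $X$, if $\exp X$ is countably compact, then $X^\omega$ is countably compact.
\end{corollary}
\begin{proof}
It holds under NCF by Theorem~\ref{theorem:ncf}. It fails under
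$\mathfrak u=\mathfrak c$ by Lemma~\ref{lemma:incompatible} and
Theorem~\ref{theorem:tychonoff}.
\end{proof}

Whether there is a Tychonoff counterexample in ZFC remains open. By
Theorem~\ref{theorem:ncf}, in a model of NCF such a space must contain a sequence
with no convergent subsequence and no subsequence that is a $\beta$-sequence. In
particular, it cannot be a subspace of $\beta\omega$.

\begin{thebibliography}{99}

\bibitem{bernstein}
A.~R. Bernstein, \emph{A new kind of compactness for topological spaces}, Fund.
Math. \textbf{66} (1970), 185--193.

\bibitem{blass}
A.~Blass, \emph{Near coherence of filters. I. Cofinal equivalence of models of
arithmetic}, Notre Dame J. Formal Logic \textbf{27} (1986), 579--591.

\bibitem{bm}
A.~Blass and H.~Mildenberger, \emph{On the cofinality of ultrapowers}, J.
Symbolic Logic \textbf{64} (1999), 727--736.

\bibitem{bs}
A.~Blass and S.~Shelah, \emph{There may be simple $P_{\aleph_1}$- and
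$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed},
Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{cnt}
J.~Cao, T.~Nogura, and A.~H. Tomita, \emph{Countable compactness of hyperspaces
and Ginsburg's questions}, Topology Appl. \textbf{144} (2004), 133--145.

\bibitem{frolik}
Z.~Frol\'{\i}k, \emph{Sums of ultrafilters}, Bull. Amer. Math. Soc. \textbf{73}
(1967), 87--91.

\bibitem{garcia}
S.~Garc\'{\i}a-Ferreira, \emph{Three orderings on
$\beta(\omega)\setminus\omega$}, Topology Appl. \textbf{50} (1993), 199--216.

\bibitem{ginsburg}
J.~Ginsburg, \emph{Some results on the countable compactness and
pseudocompactness of hyperspaces}, Canad. J. Math. \textbf{27} (1975),
1392--1399.

\bibitem{hhm}
M.~Hru\v{s}\'ak, F.~Hern\'andez-Hern\'andez, and I.~Mart\'{\i}nez-Ruiz,
\emph{Pseudocompactness of hyperspaces}, Topology Appl. \textbf{154} (2007),
3048--3055.

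\bibitem{jsss}
I.~Juh\'asz, S.~Shelah, L.~Soukup, and Z.~Szentmikl\'ossy, \emph{Large strongly
anti-Urysohn spaces exist}, Topology Appl. \textbf{323} (2023), 108288.

\bibitem{kunen}
K.~Kunen, \emph{Weak $P$-points in $\mathbf N^*$}, Topology, Vol.~II (Budapest,
1978), Colloq. Math. Soc. J\'anos Bolyai, vol.~23, North-Holland, 1980,
pp.~741--749.

\bibitem{ort}
Y.~F. Ortiz-Castillo, V.~O. Rodrigues, and A.~H. Tomita, \emph{Small cardinals
and the pseudocompactness of hyperspaces of subspaces of $\beta\omega$}, Topology
Appl. \textbf{246} (2018), 9--21.

\bibitem{rst}
V.~O. Rodrigues, P.~J. Szeptycki, and A.~H. Tomita, \emph{Countable compactness
in powers of topological groups and Ramsey theoretic variations of compactness},
preprint, 2026, arXiv:2608.08943.

\bibitem{vietoris}
L.~Vietoris, \emph{Bereiche zweiter Ordnung}, Monatsh. Math. Phys. \textbf{32}
(1922), 258--280.

\end{thebibliography}
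\end{document}
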